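# A short proof of the central limit theorem for block-Wigner-type matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yao proved a central limit theorem, with explicit mean and covariance, for linear spectral statistics of symmetric random matrices with a block variance profile. We give a short proof that uses no local law, resolvent estimate or cumulant expansion. We expand the characteristic polynomial over vertex-disjoint cycles and pass to the limit term by term. The terms are dominated using one $K$-dimensional Gaussian integral and the inequality $1+x\le e^x$. The mean, the covariance, Gaussianity and the absence of outliers all follow from this one limit.

## 1. Introduction

### 1.1 The theorem

Fix $K\ge1$, positive numbers $\alpha_1,\dots,\alpha_K$ with sum $1$, and real symmetric $K\times K$ matrices $Q$ and $Q^{(4)}$. Divide $[n]$ into classes of sizes $n_k=\alpha_kn$, and let $\sigma(i)$ be the class of $i$.

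Let $H$ be a real symmetric $n\times n$ matrix with zero diagonal and independent centred entries $H_{ij}$, $i<j$. Assume that $\sqrt nH_{ij}$ has variance $Q_{\sigma(i)\sigma(j)}$ and fourth cumulant $Q^{(4)}_{\sigma(i)\sigma(j)}$, and that
$$\sup_{n,i,j}\mathbb E|\sqrt nH_{ij}|^p<\infty\quad\text{for every }p.\tag{1}$$
This contains the model of Wang and Yao [1], who write $Q^{(2)}$ for $Q$. They also assume $Q_{kl}>0$ and block-constant third cumulants, which we do not need.

The limiting spectral measure is defined through the equation
$$-\frac1{M_k(z)}=z+\sum_lQ_{kl}\alpha_lM_l(z),\qquad k\in[K].\tag{2}$$
By [2, Theorem 2.1], it has a unique solution $M:\mathbb C_+\to\mathbb C_+^K$, and $M_k(z)=\int(x-z)^{-1}\nu_k(dx)$ for compactly supported probability measures $\nu_k$ on $\mathbb R$. Put
$$\mu=\sum_k\alpha_k\nu_k,\qquad \Omega=\mathbb C\setminus\operatorname{supp}\mu .$$
By analytic continuation, (2) holds on $\Omega$, and no $M_k$ vanishes there. Differentiation gives
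$$\frac{M_k'}{M_k^2}=1+\sum_lQ_{kl}\alpha_lM_l'.\tag{3}$$

Products and absolute values of vectors are taken coordinatewise. For a multi-index $v\in\mathbb Z_{\ge0}^K$ we write $t^v=\prod_kt_k^{v_k}$ and $|v|=\sum_kv_k$. Let $S(t)$ be the matrix $(t_kQ_{kl}\alpha_l)_{k,l}$, and define the power series
$$\begin{aligned}
\psi(t)&=\sum_{\ell\ge1}\frac{\operatorname{tr}S(t)^\ell}{\ell}=-\log\det(I-S(t)),\\
\varphi(t)&=2\sum_{\ell\ge2}\frac{\operatorname{tr}S(t)^\ell}{\ell}+\frac12\sum_{k,l}\alpha_k\alpha_lQ^{(4)}_{kl}t_kt_l=\sum_v\varphi_vt^v .
\end{aligned}\tag{4}$$
Their coefficients are nonnegative, because $Q^{(4)}_{kl}+2Q_{kl}^2$ is the variance of $nH_{ij}^2$ for $i,j$ in classes $k,l$. Their convergence is checked in Section 2.

**Theorem 1 (Wang–Yao).** *For $f$ holomorphic in a neighbourhood of $\operatorname{supp}\mu$, let*
$$G_n(f)=\sum_{i=1}^nf(\lambda_i(H))-n\int f\,d\mu .$$
*This is well defined with probability tending to one, since any fixed neighbourhood of $\operatorname{supp}\mu$ contains all the eigenvalues with probability tending to one. The finite-dimensional distributions of $G_n$ converge to those of a Gaussian process with mean and (bilinear) covariance*
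$$-\frac1{2\pi\mathrm i}\oint_\Gamma f(z)\operatorname{Mean}(z)\,dz,\qquad
-\frac1{4\pi^2}\oint_\Gamma\oint_\Gamma f(z)g(w)\operatorname{Cov}(z,w)\,dz\,dw .$$
*Here $\Gamma$ encloses $\operatorname{supp}\mu$ within the domain of the test functions, and*
$$\operatorname{Mean}(z)=\tfrac12\,\partial_z\big[(\varphi-\psi)(M(z)^2)\big],\qquad
\operatorname{Cov}(z,w)=\partial_z\partial_w\,\varphi(M(z)M(w)).\tag{5}$$

In [1], Mean and Cov are defined by linear systems. Section 7 verifies that these systems give exactly (5).

### 1.2 Earlier work

The proof in [1] starts from the local law of Ajanki, Erdős and Krüger [3]. It uses cumulant expansions to derive equations for traces of products of up to three resolvents. The mean, covariance, normality and tightness are treated separately.

Anderson and Zeitouni [4] had proved the CLT for polynomial test functions and more general profiles, by a detailed enumeration of closed walks. The closed forms (5) are theirs: in the block case, their series $\Theta$ and $2\Theta+\Psi$ correspond to $\psi$ and $\varphi$. Zhu and Zhu [5] treat monomial statistics of inhomogeneous random graphs.

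Landon, Lopatto and Sosoe [6] and Riabov [7] prove CLTs for Wigner-type matrices down to mesoscopic scales, using local laws. Second-order Poincaré inequalities give normality for smooth entry distributions, without the formulas [8, 9]. For one block, see Bai and Yao [10] and Shcherbina [11].

### 1.3 What is new

The contribution of this paper is the proof. We deduce Theorem 1 from a limit theorem for the normalised characteristic polynomial
$$D_n(z)=N_n(z)\det(H-z),\qquad
N_n=\prod_kM_k^{n_k}\cdot\exp\Big(-\frac n2\sum_{k,l}\alpha_k\alpha_lQ_{kl}M_kM_l\Big).$$
Let $(\xi_v)$ be independent real standard Gaussians, and put $\Xi(u)=\sum_v\sqrt{\varphi_v}\,\xi_vu^v$. Thus $\mathbb E\,\Xi(u)\Xi(u')=\varphi(uu')$.

**Theorem 2.** *For every compact $\Omega_0\subset\Omega$, the function $D_n$ converges in law in $C(\Omega_0)$ to*
$$D(z)=\exp\Big(\Xi(M(z))-\tfrac12(\varphi-\psi)(M(z)^2)\Big).$$

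Sections 2–6 prove both theorems. The only input beyond textbook facts is the solution of (2) quoted above, which is needed to state the result. We estimate no resolvents, enumerate no trees, and assume no bound on the spectrum. The main new step is Lemma 4, which holds on all of $\Omega$, including gaps in the support.

Section 8 derives the second theorem of [1], on estimated edge probabilities, in a few lines. It also replaces (1) by uniform integrability of the fourth powers.

Several ideas come from earlier work.

- Bordenave, Chafaï and García-Zelada [12] proved convergence of the characteristic polynomial for non-Hermitian i.i.d. matrices and used it to exclude outliers.
- François and García-Zelada [13] did the same for the elliptic Ginibre ensemble, including the GUE, using Hermite kernel asymptotics and a CLT for traces. Our $N_n$ is the block version of their normalisation.
- The link between random determinants and matchings goes back to Godsil and Gutman [14]. Koehler and Leung [15] recently used it to study $\alpha$-determinants of Wigner matrices. We claim no priority for the case $K=1$.
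- The Gaussian representation of matching polynomials is known; see [16]. Obtaining a log-normal limit from a cycle expansion goes back at least to Aizenman, Lebowitz and Ruelle [17].

## 2. Convergence of the series

The following observation is standard in the theory of (2); see [2]. We include its proof.

**Lemma 3.** *For $z\in\Omega$, the real symmetric matrix $F=\big(\sqrt{\alpha_k\alpha_l}\,|M_k||M_l|\,Q_{kl}\big)_{k,l}$ satisfies $\|F\|<1$.*

*Proof.* Let $a_k=\int|x-z|^{-2}\nu_k(dx)>0$. For nonreal $z$ this equals $\operatorname{Im}M_k/\operatorname{Im}z$, so the imaginary part of (2) reads
$$a=|M|^2+S(|M|^2)\,a .$$
By continuity this holds throughout $\Omega$. The nonnegative matrix $S(|M|^2)$ therefore strictly decreases every coordinate of the positive vector $a$, so its spectral radius is less than $1$. It is similar to $F$. ∎

Fix a compact set $\Omega_0\subset\Omega$. Constants $C$ may depend on $\Omega_0$ and the model, but not on $n$ or $v$. Write
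$$e^{\varphi(t)}=\sum_v\beta_vt^v,\qquad\text{so that }0\le\varphi_v\le\beta_v .$$
Choose $\theta>1$ with $\theta\max_{\Omega_0}\|F\|<1$. Since $\operatorname{tr}S(\theta|M|^2)^\ell\le K(\theta\|F\|)^\ell$, both $\psi(\theta|M|^2)$ and $\varphi(\theta|M|^2)$ are bounded on $\Omega_0$. Hence
$$\varphi_v|M^v|^2\le\beta_v|M^v|^2\le C\theta^{-|v|}\quad\text{on }\Omega_0,\tag{6}$$
and the same bound holds for the coefficients of $\psi$.

It follows that the series $\varphi(M(z)M(w))$ and $\psi(M(z)M(w))$, and almost surely $\Xi(M(z))$, converge absolutely in the supremum norm on compact sets. They define holomorphic functions.

## 3. Expanding the determinant

Put $s_{ij}=\mathbb EH_{ij}^2$. By a *cycle* we mean either a single edge of the complete graph on $[n]$, or an unoriented simple cycle of length $\ell\ge3$. The respective weights are
$$\omega(c)=s_{ij}-H_{ij}^2,\qquad\omega(c)=2(-1)^{\ell-1}\prod_{ij\in c}H_{ij}.$$
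A *packing* $P$ is a possibly empty union of vertex-disjoint cycles. Its weight is $\omega(P)=\prod_{c\in P}\omega(c)$. Its *type* is the multi-index $v$ that counts its vertices in each class.

In the Leibniz formula for $\det(H-z)$, a fixed point contributes $-z$. The two orientations of a cycle $c$ of length at least three together contribute $\omega(c)$. A transposition contributes $-H_{ij}^2=\omega(ij)-s_{ij}$. Expanding these last sums gives
$$\det(H-z)=\sum_P\omega(P)\,h_{[n]\setminus V(P)}(z),\qquad
h_U(z)=\sum_{\mathfrak m}(-z)^{|U|-2|\mathfrak m|}\prod_{ij\in\mathfrak m}(-s_{ij}),$$
where $\mathfrak m$ runs over the partial matchings of $U$.

The matching polynomial $h_U$ depends only on the number of vertices of $U$ in each class. Taking any $U$ with $n_k-v_k$ vertices in class $k$, define
$$p_{n,v}=\sum_{P\text{ of type }v}\omega(P),\qquad R_{n,v}=N_nM^{-v}h_U .$$
Set both equal to zero if some $v_k>n_k$. We obtain the exact identity
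$$D_n(z)=\sum_vp_{n,v}\,M(z)^v\,R_{n,v}(z).\tag{7}$$
Here $R_{n,v}$ is deterministic and $p_{n,v}$ does not depend on $z$. The next two sections give a bound and a limit for each. Both involve
$$\rho_{n,v}=\prod_k\binom{n_k}{v_k}\frac{v_k!}{n_k^{v_k}},$$
which tends to $1$ for fixed $v$.

## 4. The deterministic factor

**Lemma 4.**

(a) *On $\Omega_0$ we have $\rho_{n,v}|R_{n,v}|^2\le C(1+|v|)^K$ for all $n$ and $v$.*

(b) *For fixed $v$, $R_{n,v}\to e^{\psi(M^2)/2}$ locally uniformly on $\Omega$.*

*Proof.* Fix $z\in\Omega$. We may assume $v_k\le n_k$ for all $k$.

*A Gaussian integral.* Write $F=O\Lambda O^{\mathsf T}$ with $O$ real orthogonal and $\Lambda$ diagonal. Allowing complex square roots, put
$$B=\mathrm i\operatorname{diag}(M_k/|M_k|)\,O\Lambda^{1/2},\qquad y=B\gamma,$$
where $\gamma$ is a standard Gaussian vector in $\mathbb R^K$. Then
$$\|B\|^2=\|F\|<1,\qquad \mathbb E\,y_ky_l=(BB^{\mathsf T})_{kl}=-\sqrt{\alpha_k\alpha_l}\,M_kM_lQ_{kl}.$$
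The variables $g_k=y_k/(\sqrt{n_k}M_k)$ satisfy $\mathbb E\,g_kg_l=-Q_{kl}/n$. Wick's formula therefore gives
$$h_U(z)=\mathbb E\prod_k(-z+g_k)^{n_k-v_k}.$$

For a polynomial $q$ and $b\in\mathbb C^K$ we have
$$\mathbb E\,q(\gamma)=\mathbb E\big[q(\gamma+b)\,e^{-b^{\mathsf T}\gamma-b^{\mathsf T}b/2}\big].$$
Indeed, this is a change of variables for real $b$, and both sides are entire in $b$. Take $b=B^{\mathsf T}(\sqrt{n_k})_k$. Then
$$b^{\mathsf T}\gamma=\sum_k\sqrt{n_k}\,y_k,\qquad b^{\mathsf T}b=-n\sum_{k,l}\alpha_k\alpha_lQ_{kl}M_kM_l .$$
The shift adds $-\sum_lQ_{kl}\alpha_lM_l$ to $g_k$. By (2), it turns $-z+g_k$ into $M_k^{-1}(1+y_k/\sqrt{n_k})$. The deterministic factors cancel against $N_nM^{-v}$, leaving
$$R_{n,v}=\mathbb E\prod_k\Big(1+\frac{y_k}{\sqrt{n_k}}\Big)^{n_k-v_k}e^{-\sqrt{n_k}\,y_k}.\tag{8}$$

*Domination.* Let $0\le j\le m$ be integers with $m\ge1$, let $\zeta\in\mathbb C$, and put $\tau=|1+\zeta/\sqrt m|^2$. With the convention $0^0=1$, the binomial theorem and $1+x\le e^x$ give
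$$\binom mj\Big(\frac jm\Big)^j\tau^{m-j}\le\Big(\tau+\frac jm\Big)^m\le e^{m(\tau-1)+j}
=e^{2\sqrt m\operatorname{Re}\zeta+|\zeta|^2+j}.$$
By Stirling's bound, $j!\,e^j/j^j\le e(1+j)$. Therefore
$$\binom mj\frac{j!}{m^j}\,\Big|\Big(1+\frac\zeta{\sqrt m}\Big)^{m-j}e^{-\sqrt m\,\zeta}\Big|^2\le e(1+j)\,e^{|\zeta|^2}.$$
Apply this to each factor in (8). The modulus of the integrand, multiplied by $\sqrt{\rho_{n,v}}$, is at most
$$\big(e(1+|v|)\big)^{K/2}\exp\big(\tfrac12\|F\|\,\|\gamma\|^2\big).$$
The exponential has expectation $(1-\|F\|)^{-K/2}$, which is bounded on $\Omega_0$. This proves (a).

*The limit.* For fixed $v$, the integrand in (8) tends to $\exp(-\frac12\sum_ky_k^2)$. Put $A=-B^{\mathsf T}B$. Dominated convergence gives
$$R_{n,v}\to\mathbb E\,e^{\gamma^{\mathsf T}A\gamma/2}=\exp\Big(\frac12\sum_{\ell\ge1}\frac{\operatorname{tr}A^\ell}\ell\Big).$$
The last formula holds for real symmetric matrices of norm less than $1$ by diagonalisation, and for complex symmetric ones by analytic continuation. Finally,
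$$\operatorname{tr}A^\ell=\operatorname{tr}(-BB^{\mathsf T})^\ell=\operatorname{tr}S(M^2)^\ell .$$
This proves pointwise convergence. The functions $R_{n,v}$ are holomorphic by definition and locally bounded by (a), so Vitali's theorem gives (b). ∎

## 5. The random coefficients

Define random variables $p_v$ by the formal identity
$$\sum_vp_vu^v=\exp\big(\Xi(u)-\tfrac12\varphi(u^2)\big).\tag{9}$$

**Lemma 5.**

(a) *For all $n$ and $v$, $\mathbb E\,p_{n,v}^2=\rho_{n,v}\beta_v$.*

(b) *The finite-dimensional distributions of $(p_{n,v})_v$ converge to those of $(p_v)_v$.*

*Proof.* (a) Up to a constant, $\omega(P)$ is a product of independent centred variables, one for each edge of $P$. Distinct packings have distinct edge sets, so their weights are orthogonal. Thus
$$\mathbb E\,p_{n,v}^2=\sum_{P\text{ of type }v}\ \prod_{c\in P}\mathbb E\,\omega(c)^2 .$$
For an edge with classes $k,l$, the factor is $n^{-2}(Q^{(4)}_{kl}+2Q_{kl}^2)$. For a longer cycle with successive classes $k_1,\dots,k_\ell$, it is $4n^{-\ell}Q_{k_1k_2}\cdots Q_{k_\ell k_1}$.

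Order the $r$ cycles of a packing, in $r!$ ways. Write each cycle as a sequence of vertices, in $2$ ways for an edge and $2\ell$ ways otherwise. Each pattern of classes of total type $v$ is realised by exactly $\rho_{n,v}n^{|v|}\alpha^v$ choices of distinct vertices. The sum is therefore $\rho_{n,v}$ times the coefficient of $t^v$ in
$$\sum_{r\ge0}\frac1{r!}\bigg(\frac12\sum_{k,l}\alpha_k\alpha_l(Q^{(4)}_{kl}+2Q_{kl}^2)t_kt_l+\sum_{\ell\ge3}\frac4{2\ell}\operatorname{tr}S(t)^\ell\bigg)^r=e^{\varphi(t)} .$$

(b) Fix types $v(1),\dots,v(r)$, with repetitions allowed, and let $L=\sum_a|v(a)|$. Expand $\mathbb E\prod_ap_{n,v(a)}$ over tuples of packings $(P_1,\dots,P_r)$. By (1), each term is $O(n^{-L/2})$.

A term vanishes unless each edge of $\bigcup_aP_a$ lies in at least two of the packings. Then each vertex also does, so the union has at most $L/2$ vertices. Tuples with fewer than $L/2$ vertices contribute $O(n^{-1/2})$ in total.

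In the remaining tuples, each vertex lies in exactly two packings. Each edge lies in at least two, so it lies in the same two as both of its endpoints. This pair of packings is thus constant on each connected component of the union, and the component is a cycle of both. In other words,
$$P_a=\bigcup_{b\ne a}P_{ab}$$
for a unique family of mutually vertex-disjoint packings $P_{ab}=P_{ba}$. The corresponding term equals $\prod_{a<b}\mathbb E\,\omega(P_{ab})^2$.

Dropping the mutual disjointness of the $P_{ab}$ changes the sum by $O(n^{-1})$, because an overlapping family uses at most $L/2-1$ vertices. The sum then factorises, and (a) gives
$$\mathbb E\prod_ap_{n,v(a)}\longrightarrow\sum\ \prod_{a<b}\beta_{v(ab)},$$
summed over multi-indices $v(ab)=v(ba)$ with $\sum_{b\neq a}v(ab)=v(a)$ for every $a$. This is the coefficient of $\prod_au_a^{v(a)}$, for formal vector variables $u_1,\dots,u_r$, in
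$$\prod_{a<b}e^{\varphi(u_au_b)}=\mathbb E\prod_a\exp\big(\Xi(u_a)-\tfrac12\varphi(u_a^2)\big).$$
Hence all joint moments of $(p_{n,v})$ converge to those of $(p_v)$.

Since $p_{n,0}=1$, each coefficient of the formal series $\log\sum_vp_{n,v}u^v$ is a fixed polynomial in the $p_{n,v}$. The joint moments of these coefficients therefore converge to those of the coefficients of $\Xi(u)-\frac12\varphi(u^2)$. The latter are jointly Gaussian, so the method of moments gives convergence in law. Taking the formal exponential proves (b). ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** Lemma 5(a), Lemma 4(a) and (6) bound the terms of (7):
$$\mathbb E\sup_{\Omega_0}|p_{n,v}M^vR_{n,v}|
\le\sup_{\Omega_0}\Big(\beta_v|M^v|^2\cdot\rho_{n,v}|R_{n,v}|^2\Big)^{1/2}
\le C(1+|v|)^{K/2}\theta^{-|v|/2}.$$
This is summable in $v$. So the tail $\sum_{|v|>L}$ of (7) tends to zero in expected supremum norm as $L\to\infty$, uniformly in $n$.

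For fixed $L$, Lemmas 4(b) and 5(b) show that the remaining finite sum converges in law in $C(\Omega_0)$ to
$$e^{\psi(M^2)/2}\sum_{|v|\le L}p_vM^v .$$
As $L\to\infty$, this converges almost surely to $D$, because the exponent in (9) converges absolutely in $C(\Omega_0)$ at $u=M$. The approximation theorem for convergence in law [18, Theorem 3.2] completes the proof. ∎

**Proof of Theorem 1.** Multiplying (3) by $n_kM_k$ and summing over $k$ gives $N_n'/N_n=\sum_kn_kM_k$. Hence
$$\frac{D_n'(z)}{D_n(z)}=\sum_i\frac1{z-\lambda_i}-n\int\frac{\mu(dx)}{z-x}.$$
Fix finitely many test functions and a neighbourhood of $\operatorname{supp}\mu$ on which they are holomorphic. Within it choose a finite union $\Delta$ of disjoint closed rectangles whose interior contains $\operatorname{supp}\mu$. Let $\Gamma=\partial\Delta$.

Apply Theorem 2 on a compact neighbourhood of $\Gamma$ in $\Omega$. Since $D$ has no zeros, with probability tending to one $D_n$ has none on $\Gamma$. By Cauchy's estimates and the continuous mapping theorem, $D_n'/D_n$ converges in law to $D'/D$ in $C(\Gamma)$. Cauchy's formula now gives, jointly in the test functions,
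$$\sum_{\lambda_i\in\Delta}f(\lambda_i)-n\int f\,d\mu\ \Longrightarrow\ \frac1{2\pi\mathrm i}\oint_\Gamma f(z)\,\frac{D'(z)}{D(z)}\,dz.\tag{10}$$

Take $f=1$. The right side is zero, because $D$ has a single-valued logarithm on $\Omega$. The left side is minus the number of eigenvalues outside $\Delta$. This integer is therefore zero with probability tending to one, and we may replace the left side of (10) by $G_n(f)$.

Finally,
$$D'/D=\partial_z\Xi(M(z))-\operatorname{Mean}(z).$$
The first term is a centred Gaussian process with covariance $\partial_z\partial_w\varphi(M(z)M(w))$. Thus the limit in (10) is Gaussian with the stated mean and covariance. ∎

## 7. Agreement with the formulas of Wang and Yao

This section is only linear algebra. Write $M=M(z)$, $\tilde M=M(w)$, $t=M\tilde M$, and
$$J(z,w)=\operatorname{diag}(\alpha\tilde M)\,Q-\operatorname{diag}(1/M).$$
In the notation of [1], $J(z,w)=z\,Co_2(z,w)$ and $J(z,z)=z\,Co_1(z)$. The kernels in [1] are $\sum_lY_l$ and $\sum_{l,m}Z_{lm}$, where
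$$J(z,w)\tilde X=-\operatorname{diag}(\alpha\tilde M),\qquad X(z)=\tilde X(z,z),\tag{11}$$
$$(J(z,z)Y)_l=-(QX(z))_{ll}+2\alpha_lQ_{ll}M_l^2-\sum_k\alpha_k\alpha_lQ^{(4)}_{lk}M_k^2M_l^2,\tag{12}$$
$$\sum_kJ(z,w)_{rk}W_{lmk}=-\sum_kQ_{rk}\tilde X_{lk}X_{mr}(w)-\delta_{rl}X_{lm}(w),\tag{13}$$
$$\begin{aligned}(J(z,z)Z)_{lm}={}&-2\sum_kQ_{lk}W_{lmk}+2Q_{ll}M_lX_{lm}(w)\\&-\sum_kQ^{(4)}_{lk}M_lM_k\big[\alpha_k\tilde M_kX_{lm}(w)+\alpha_l\tilde M_lX_{km}(w)\big].\end{aligned}\tag{14}$$

The matrix $J$ is invertible, since $\det(I-\operatorname{diag}(\alpha t)Q)=e^{-\psi(t)}\ne0$. By (11), $\tilde X=(\operatorname{diag}(\alpha t)^{-1}-Q)^{-1}$, which is symmetric. Write $\partial_l=\partial/\partial t_l$. Differentiating (4) gives
$$t_l\partial_l\psi=(Q\tilde X)_{ll},\qquad
t_l\partial_l\varphi=2(Q\tilde X)_{ll}-2\alpha_lQ_{ll}t_l+\sum_k\alpha_k\alpha_lQ^{(4)}_{lk}t_kt_l.\tag{15}$$
Equation (3) says that $(M'/M)^{\mathsf T}J(z,z)=-(1,\dots,1)$. Consequently,
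$$J(z,z)x=-b\quad\text{implies}\quad\sum_lx_l=\sum_l\frac{M_l'}{M_l}\,b_l.\tag{16}$$

*The mean.* By (15), the right side of (12) is $-t_l\partial_l(\varphi-\psi)$ at $t=M^2$. Then (16) gives $\sum_lY_l=\frac12\partial_z[(\varphi-\psi)(M^2)]$.

*The covariance.* Applying (16) to the columns of (11) at $z=w$ gives $\sum_mX_{mr}(w)=\alpha_r\tilde M_r'$. Summing (13) over $m$ therefore produces the same system as differentiating (11) in $w$. Hence $\sum_mW_{lmk}=\partial_w\tilde X_{kl}$. By (15), the right side of (14), summed over $m$, is now $-\partial_w[t_l\partial_l\varphi(t)]$. A last use of (16) gives
$$\sum_{l,m}Z_{lm}=\partial_w\sum_lM_l'\tilde M_l\,\partial_l\varphi(t)=\partial_w\partial_z\varphi(M(z)M(w)).$$
Both kernels agree with (5).

## 8. Two further consequences

### Estimated edge probabilities

Let $H$ be the adjacency matrix of a stochastic block model with fixed edge probabilities, centred and divided by $\sqrt n$. Define $\hat H$ in the same way, but centre the off-diagonal entries by the empirical edge densities of their blocks. The following is the second theorem of [1].

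**Corollary 6.** *For $f$ as in Theorem 1, $\operatorname{Tr}f(\hat H)-\operatorname{Tr}f(H)=O_{\mathbb P}(n^{-1/2})$. Hence Theorem 1 holds for $\hat H$, with the same limit.*

*Proof.* Let $d_{kl}$ be the average of the off-diagonal entries of $H$ in block $(k,l)$. Then $\mathbb E\,d_{kl}^2=O(n^{-3})$. The difference $H-\hat H$ is the matrix $(d_{\sigma(i)\sigma(j)})$, which has rank at most $K$, minus its diagonal. Its trace norm is therefore at most $(\sqrt K+1)\,n\max_{k,l}|d_{kl}|$. Lidskii's inequality for ordered eigenvalues [19, Section III.4] gives
$$\sum_i|\lambda_i(H)-\lambda_i(\hat H)|\le\|H-\hat H\|_{\rm tr}=O_{\mathbb P}(n^{-1/2}).$$
By this and Theorem 1, with probability tending to one both spectra lie in a fixed neighbourhood of $\operatorname{supp}\mu$ on which $f$ is Lipschitz. ∎

### Fourth moments suffice

**Proposition 7.** *Theorems 1 and 2 remain true if (1) is replaced by uniform integrability of the family $\{n^2H_{ij}^4\}_{n,i,j}$.*

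*Proof.* Only Lemma 5(b) used (1). The coefficients $p_{n,v}$ are built from the pairs $\big(\sqrt nH_{ij},\,n(s_{ij}-H_{ij}^2)\big)$. The proof of Lemma 5 needs these pairs to be independent, with centred components of the given variances and uniformly bounded moments. It uses no relation between the two components.

Given $\varepsilon\in(0,1)$, truncate, recentre and rescale each component. The variances take finitely many values, so this yields uniformly bounded centred variables with the original variances, each within $\varepsilon$ of the original in $L^2$. Let $\tilde\omega$ and $\tilde p_{n,v}$ be the resulting weights and coefficients. Lemma 5(b) holds for $\tilde p_{n,v}$, with the same limit.

The differences $\omega(P)-\tilde\omega(P)$ are orthogonal for distinct $P$. Replacing one factor at a time shows that each has second moment $O_v(\varepsilon^2n^{-|v|})$ when $P$ has type $v$. There are $O_v(n^{|v|})$ such packings, so $\mathbb E(p_{n,v}-\tilde p_{n,v})^2=O_v(\varepsilon^2)$ uniformly in $n$. Letting $\varepsilon\to0$ proves Lemma 5(b) for $p_{n,v}$. ∎
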